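\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\D}{{\sf D}}
\newcommand{\HH}{{\cal H}}
\renewcommand{\Re}{\mathop{\rm Re}}
\renewcommand{\Im}{\mathop{\rm Im}}

\title{Laplacian growth, the Hopf equation\\ and Hurwitz numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short self-contained proof of Zabrodin's theorem that the
tau-function of Laplacian growth on a cylinder generates the double Hurwitz
numbers of genus zero. Sliding the interface to its mirror image along
straight lines produces a solution of the Hopf equation. Iteration of this
equation gives a sum over trivalent trees, and these trees count the
coverings. The theorem then expresses the fact that such a tree has two more
legs than vertices. The proof deals with one curve at a time, makes no use of
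the Toda hierarchy, and also shows that the Hurwitz series converges.
\end{abstract}

\tableofcontents

\section{Introduction}

An interface driven by a harmonic field without surface tension keeps
infinitely many moments constant \cite{Richardson}. These moments can serve
as times of the dispersionless Toda hierarchy, whose tau-function is the
logarithmic energy of the growing domain \cite{MWWZ,Z01}. Zabrodin \cite{Z}
discovered that for growth in a periodic channel the Taylor coefficients of
this energy count rational functions with prescribed orders of zeros and
poles. He also suggested that there should be a direct link between the two
subjects. The purpose of this paper is to prove his theorem by passing
directly from the interface to the coverings.

\paragraph{The moments and the tau-function.}
Let $Z=X+iY$ be the coordinate on the cylinder $Y\sim Y+2\pi R$. Fix $r_0>0$
and put $z=r_0e^{Z/R}$. The interface $\Gamma$ is a curve in the half $X>0$
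that goes once around the cylinder, and $\D$ is the region between $X=0$ and
$\Gamma$. The moments and the tau-function are
\begin{equation}\label{moments}
t_0=\frac{1}{\pi R}\int_{\D}d^2Z,\qquad
t_k=\frac{1}{\pi kR}\int_{\D}z^{-k}d^2Z,\qquad
v_k=\frac{1}{\pi R}\int_{\D}z^{k}d^2Z\qquad(k\ge1),
\end{equation}
\begin{equation}\label{energy}
F_0=-\frac{1}{\pi^2R^2}\int_{\D}\int_{\D}
\log\bigl|z^{-1}-z'^{-1}\bigr|\,d^2Z\,d^2Z'.
\end{equation}
These are the quantities of \cite[Sections 3.2, 3.3]{Z}. (The moments are
written there as integrals over the two sides of $\Gamma$. This makes no
difference, because $z^{\pm k}$ has zero mean on each circle
$X={\rm const}$.)

\paragraph{The Hurwitz series and the theorem.}
Let $\mu,\bar\mu$ be partitions of $d\geq 1$ with $n$ parts in total, and put
$l=n-2$. The double Hurwitz number $H_{d,l}(\mu,\bar\mu)$ counts coverings
$f:\mathbb{CP}^1\to\mathbb{CP}^1$ with zeros of orders $\mu_i$, poles of
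orders $\bar\mu_j$ and $l$ prescribed simple branch points in $\mathbb{C}^*$.
Coverings are taken up to isomorphism, with weight $1/|{\rm Aut}\,f|$. The
generating function is
\begin{equation}\label{series}
F_0^{(H)}(\beta,Q,{\bf t},\bar{\bf t})=\sum_{d\ge1}Q^d
\sum_{|\mu|=|\bar\mu|=d}\frac{\beta^l}{l!}\,H_{d,l}(\mu,\bar\mu)
\prod_i\mu_it_{\mu_i}\prod_j\bar\mu_j\bar t_{\bar\mu_j}.
\end{equation}
It is a power series about the point $t_1=t_2=\ldots=0$, which corresponds to
the circle $X=t_0/2$. Accordingly, we consider analytic curves near this
circle:
\begin{equation}\label{curve}
\Gamma:\quad X=\frac{t_0}{2}+R\,h(Y/R),\qquad
|h(y)|\le\frac{\eta^2}{16}\quad\mbox{for}\quad|\Im y|<2\eta .
\end{equation}
Here $\eta$ is any number in $(0,1]$, and $h$ is holomorphic in the strip,
$2\pi$-periodic and real for real $y$. Its mean is zero by the definition of
$t_0$.

\medskip\noindent
{\bf Theorem} (Zabrodin \cite{Z}). {\it Put $\beta=1/R$ and
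$Q=r_0^2e^{\beta t_0}$. For every curve (\ref{curve}) the series
(\ref{series}) converges absolutely, and}
\begin{equation}\label{main}
F_0=\frac{\beta t_0^3}{6}+t_0^2\log r_0+
F_0^{(H)}(\beta,Q,{\bf t},\bar{\bf t}).
\end{equation}

In \cite{Z} this is an identity of Taylor series, and convergence is not
discussed. We check in Section 4 that the curves (\ref{curve}) realize all
sufficiently small values of the moments, so the identity of Taylor series
follows in full.

\paragraph{Earlier work and the present approach.}
The proof in \cite{Z} takes from the general theory that the moments are
coordinates and that $v_k=\p F_0/\p t_k$. It combines this with an energy
formula, two residue identities and homogeneity in $R$ to obtain a nonlinear
equation for $F_0$ in infinitely many variables. It then computes the limit
$R\to\infty$ and compares with the cut-and-join equation of \cite{GJ}. A second
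route is provided by the classification of symmetric solutions of the
dispersionless Toda hierarchy \cite{NZ}. It requires the Toda equations for
both sides of (\ref{main}) \cite{Z01,Okounkov,Takasaki}.

Of these ingredients we keep the energy formula and the constant term of one
cubic expression, and derive both in a few lines. Nothing is differentiated
with respect to the moments or to $R$. In Section 2 we write the Hurwitz
series as a sum over trees and sum it by means of the Hopf equation. In
Section 3 we read off the required solution from $\Gamma$ and compute $F_0$.
The two answers are compared in Section 4.

The tools are borrowed. The tree formula of Section 2.1 is the genus zero case
of a result of Cavalieri, Johnson and Markwig \cite[Corollary 4.4]{CJM}; we
include a proof. A two-point boundary problem for the Hopf equation, with a
special role for the middle section, was used by Gross and Matytsin \cite{GM}
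for large $N$ Yang--Mills theory on a cylinder. For the Hamiltonian meaning of
cut-and-join operators see \cite{Dubrovin,HK}. Our norm is of the kind used by
Duchon and Robert \cite{DR} for vortex sheets, and counting trees by
subtracting differently marked ones goes back to Otter \cite{Otter}. The
contribution of this paper is the argument that joins these tools to the
interface.

\section{Coverings, trees and the Hopf equation}

Introduce the variables
\begin{equation}\label{pk}
p_k=\beta Q^{k/2}kt_k,\qquad p_{-k}=\beta Q^{k/2}k\bar t_k\quad(k\ge1),
\qquad p_0=0.
\end{equation}
Since $l=n-2$, we have $F_0^{(H)}=R^2\HH$, where
\[
\HH=\sum_{\mu,\bar\mu}\frac{H_{d,l}(\mu,\bar\mu)}{l!}
\prod_ip_{\mu_i}\prod_jp_{-\bar\mu_j}.
\]

\subsection{The Hurwitz series as a sum over trees}

Let $T$ be a trivalent tree with $n\ge3$ legs (outer edges) numbered
$1,\ldots,n$. It has $l=n-2$ vertices, not counting the free ends of the legs.
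A {\it flow} on $T$ assigns a non-zero integer $k_e$ to each oriented edge, so
that $k_e$ changes sign with the orientation and the three numbers leaving
each vertex add up to zero. Legs are always oriented outwards. Give the
vertices heights in $[0,1]$, and require the height to increase along every
inner edge in the direction of positive flow. Let ${\rm vol}$ be the volume of
this subset of $[0,1]^l$. We claim that
\begin{equation}\label{trees}
\HH=\sum_{k\ge1}\frac{p_kp_{-k}}{k}+\sum_T\frac{A(T)}{n!},\qquad
A(T)=\sum_{\rm flows}{\rm vol}\prod_{{\rm inner}\ e}|k_e|
\prod_{{\rm legs}\ e}p_{k_e}.
\end{equation}

The first sum comes from the coverings $f(x)=x^k$, for which $n=2$. Let
$n\ge3$. An automorphism of the sphere that fixes three points is trivial, so
the zeros and poles of $f$ have $n!/|{\rm Aut}\,f|$ inequivalent numberings.
We may therefore count numbered coverings with weight $1/n!$.

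Choose the $l$ branch points with distinct absolute values, and divide
$\mathbb{C}^*$ into $l$ concentric annuli containing one branch point each.
Over each annulus lie one pair of pants and some unramified cylinders. Replace
the pairs of pants by vertices and the tubes between them by edges. The result
is a trivalent tree, because the covering surface is a sphere. Orient each
edge towards decreasing $|f|$ and assign to it the degree of its tube. This is
a flow, with values $\mu_i$ and $-\bar\mu_j$ on the legs. The annuli give a
total order of the vertices compatible with the flow.

Conversely, fix the tree, the flow and the order. A pair of pants with
labelled ends of degrees $i$, $j$, $i+j$ is unique and has no automorphisms.
Indeed, once its holes are filled it is the function
$C(x^i(1-x)^j)^{\pm1}$, and $C$ is fixed by the branch point. Along an inner
edge $e$ we must identify two connected $|k_e|$-fold coverings of a circle,
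which can be done in $|k_e|$ ways. Neither the pieces nor the numbered tree
have automorphisms, so we obtain exactly $\prod|k_e|$ different numbered
coverings. Finally, the number of compatible orders is $l!\cdot{\rm vol}$.
This proves (\ref{trees}).

\subsection{Summation of the trees}

Consider series $f(s,\zeta)=\sum_{k\in\mathbb{Z}}f_k(s)e^{k\zeta}$ with
coefficients continuous in $s\in[0,1]$. One of them is
$p=\sum p_ke^{k\zeta}$. Put $\langle f\rangle=\int_0^1f_0(s)\,ds$ and
\begin{equation}\label{G}
(Gf)_k(s)=k\int_s^1f_k(s')\,ds'\quad(k\ge0),\qquad
(Gf)_k(s)=|k|\int_0^sf_k(s')\,ds'\quad(k<0).
\end{equation}
The Hopf equation $\p_sM+M\p_\zeta M=0$ reads $\p_sM_k=-\frac k2(M^2)_k$.
Together with the boundary conditions
\begin{equation}\label{bc}
M_k(1)=p_k,\qquad M_{-k}(0)=p_{-k}\qquad(k\ge0)
\end{equation}
it is equivalent to
\begin{equation}\label{fixed}
M=p+\tfrac12\,G(M^2).
\end{equation}
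We use the complete norm
\[
\|f\|=\sum_{k\in\mathbb{Z}}\ \max_{0\le s\le1}
\Bigl(|f_k(s)|\,e^{\eta k(s-1/2)}\Bigr).
\]
The weight is multiplicative in $k$, and
$|k|\int_0^\infty e^{-\eta|k|u}du=1/\eta$ for $k\ne0$. Hence
\begin{equation}\label{bounds}
\|fg\|\le\|f\|\,\|g\|,\qquad\|Gf\|\le\|f\|/\eta,\qquad
|\langle f\rangle|\le\|f\|.
\end{equation}

\medskip\noindent
{\bf Lemma.} {\it If $M$ solves (\ref{fixed}) and $\|M\|\le\eta/2$, then $\HH$
converges absolutely and}
\begin{equation}\label{lemma}
2\HH=\sum_{k\ge1}\frac{p_kM_{-k}(1)+p_{-k}M_k(0)}{k}
-\frac16\langle M^3\rangle .
\end{equation}

\noindent{\it Proof.} By (\ref{bc}) we have $\|p\|\le\|M\|\le\eta/2$. To a
rooted binary tree $\tau$ with $n$ numbered leaves attach a series $B_\tau$ as
follows. A single leaf gives $p$, and a tree with the unordered pair of
branches $\tau',\tau''$ gives $G(B_{\tau'}B_{\tau''})$. Let $x_N$ be the sum of
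$\|B_\tau\|/n!$ over trees of depth at most $N$. Then $x_0=\|p\|$ and
$x_{N+1}\le\|p\|+x_N^2/(2\eta)$, so $x_N\le2\|p\|$ by induction. Thus
\begin{equation}\label{B}
B=\sum_\tau\frac{B_\tau}{n!}
\end{equation}
converges absolutely, satisfies $\|B\|\le2\|p\|\le\eta$ and solves
(\ref{fixed}). Moreover
\[
\|M-B\|\le\frac{\|M\|+\|B\|}{2\eta}\,\|M-B\|\le\frac34\,\|M-B\|,
\]
so $M=B$.

Now compare with (\ref{trees}). Multiplying series adds the indices $k$, which
is conservation of the flow at a vertex. The operator $G$ supplies the factor
$|k|$ of an inner edge and integrates the height $s'$ of the next vertex over
$k(s'-s)>0$. Therefore
$A(T)=\langle B_{\tau}B_{\tau'}B_{\tau''}\rangle$, where $\tau,\tau',\tau''$
are the three branches at any vertex of $T$. A tree with a marked vertex is an
unordered triple of branches. A tree with a marked leg consists of that leg
and an unordered pair of branches. Hence
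\begin{equation}\label{marked}
\sum_T(n-2)\frac{A(T)}{n!}=\frac16\langle M^3\rangle,\qquad
\sum_Tn\,\frac{A(T)}{n!}=\frac12\langle pM^2\rangle .
\end{equation}
The bound on (\ref{B}) also holds with $|p_k|$ in place of $p_k$, so these
power series and $\HH$ converge absolutely. By (\ref{fixed}), the integral
$\frac k2\int_0^1(M^2)_{-k}\,ds$ equals $M_{-k}(1)-p_{-k}$, and
$\frac k2\int_0^1(M^2)_{k}\,ds$ equals $M_k(0)-p_k$. Thus
\[
\frac12\langle pM^2\rangle
=\sum_{k\ge1}\frac{p_kM_{-k}(1)+p_{-k}M_k(0)-2p_kp_{-k}}{k}.
\]
Subtracting the first equality in (\ref{marked}) from the second and using
(\ref{trees}) gives (\ref{lemma}). \hfill$\square$

\section{The interface in channel geometry}

Passing to the coordinate $Z/R$ and setting $r_0=1$ changes neither $h$ nor
the $p_k$. It divides each of $F_0-t_0^2\log r_0$, $\beta t_0^3/6$ and
$F_0^{(H)}$ by $R^2$. From now on we therefore take $R=r_0=1$.

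\subsection{From the interface to its mirror image}

Put $\zeta=Z-t_0/2$ and consider the curves
\begin{equation}\label{lines}
\Gamma_s:\quad\zeta=iy+(2s-1)h(y),\qquad0\le s\le1,
\end{equation}
oriented by increasing real $y$. The curve $\Gamma_1$ is the interface, and
$\Gamma_0$ is its image under the reflection $\zeta\mapsto-\bar\zeta$. Each
point moves with the constant velocity $2h(y)$. The solution we need is this
velocity field, continued analytically off the curve.

Let $|\Re\zeta|<\eta$ and regard (\ref{lines}) as an equation for $y$ in the
strip $|\Im y|<2\eta$. The disk $|iy-\zeta|\le\eta$ lies in the strip and
contains all the roots, since $|h|<\eta$. By Rouch\'e's theorem it contains
exactly one root $y(s,\zeta)$, which is simple. So
\[
M(s,\zeta)=2h\bigl(y(s,\zeta)\bigr)
\]
is smooth in $s$, and holomorphic and $2\pi i$-periodic in $\zeta$.
Differentiating (\ref{lines}) gives $\p_sy=-2h\,\p_\zeta y$, so $M$ satisfies
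the Hopf equation. Since $|M|\le\eta^2/8$, Cauchy's estimate gives
\begin{equation}\label{decay}
|M_k(s)|\le\frac{\eta^2}{8}\,e^{-\eta|k|}.
\end{equation}

The coefficients can be computed on $\Gamma_s$, where $M=2h(y)$:
\[
(M^j)_k(s)=\frac1{2\pi i}\int_{\Gamma_s}(2h)^je^{-k\zeta}d\zeta .
\]
For $k=0$ the term $h^jdh$ integrates to zero. Taking $j=1$ and $j=3$ we get
\begin{equation}\label{zero}
M_0=0,\qquad\langle M^3\rangle=\frac4\pi\int_0^{2\pi}h^3dy .
\end{equation}
For $k\ne0$, $j=1$ and $s=1$ we have $2h=Z+\bar Z-t_0$, and Stokes' formula
gives $M_k(1)=\frac1\pi\int_{\D}e^{-k\zeta}d^2Z$; the circle $X=0$ contributes
nothing. The reflection gives $M_{-k}(0)=\overline{M_k(1)}$ for all $k$. Thus,
for $k\ge1$,
\begin{equation}\label{ends}
M_k(1)=\overline{M_{-k}(0)}=ke^{kt_0/2}t_k=p_k,\qquad
M_{-k}(1)=\overline{M_k(0)}=e^{-kt_0/2}v_k .
\end{equation}
In particular (\ref{bc}) holds, so $M$ solves (\ref{fixed}). By (\ref{decay})
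and $M_0=0$,
\begin{equation}\label{small}
\|M\|\le\frac{\eta^2}{4}\sum_{k\ge1}e^{-\eta k/2}
=\frac{\eta^2}{4(e^{\eta/2}-1)}<\frac\eta2 .
\end{equation}

\subsection{The tau-function}

We have $F_0=\frac1\pi\int_{\D}\phi\,d^2Z$, where $\phi$ is the continuous
function
\[
\phi(Z)=-\frac1\pi\int_{\D}\log\bigl|e^{-Z}-e^{-Z'}\bigr|\,d^2Z'.
\]
Its distributional Laplacian is $-2$ times the indicator of $\D$. Hence
$\phi+\max(X,0)^2$ is harmonic everywhere to the left of $\Gamma$. For $X<0$
and $Z'\in\D$ we can expand
\[
-\log\bigl|e^{-Z}-e^{-Z'}\bigr|=X+\Re\sum_{k\ge1}\frac{e^{k(Z-Z')}}{k},
\]
which gives $\phi=t_0X+\Re\sum t_ke^{kZ}$. By (\ref{decay}) and (\ref{ends})
this series converges for $X<t_0/2+\eta$, a region that contains $\Gamma$.
Uniqueness of harmonic continuation now shows that
\[
\phi=t_0X-X^2+\Re\sum_{k\ge1}t_ke^{kZ}\qquad\mbox{in }\D .
\]
The integral of $t_0X-X^2$ from $X=0$ to $X=t_0/2+h$ is
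$t_0^3/12+t_0^2h/4-h^3/3$, and $h$ has zero mean. We obtain the energy formula
of \cite{Z} in the form
\begin{equation}\label{F}
F_0=\frac{t_0^3}{6}+\Re\sum_{k\ge1}t_kv_k-\frac1{3\pi}\int_0^{2\pi}h^3dy .
\end{equation}

\subsection{Example: the trochoid}

This example only serves as a check of the normalizations. For the curve
$h=\lambda^2/2+\lambda\cos\sigma$, $y=\sigma-\lambda\sin\sigma$ one has $t_k=0$
for $k\ge2$, $q:=|p_1|^2=\lambda^2e^{-\lambda^2}$ and
$t_1v_1=\lambda^2-\lambda^4/2$ \cite[Section 3.4]{Z}. Formula (\ref{F}) gives
\[
F_0-\tfrac16t_0^3=\lambda^2-\tfrac34\lambda^4+\tfrac16\lambda^6
=q+\tfrac14q^2+\tfrac16q^3+\ldots
\]
In (\ref{trees}) there are three trees with four legs, each with $A=2q^2$.
With six legs only the $90$ trees whose vertices form a path contribute, each
with $A=2(12+4)q^3/4!$. Dividing by $n!$ we again get $q^2/4$ and $q^3/6$.

\section{The tau-function as the Hurwitz generating function}

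By (\ref{small}) the Lemma applies to the velocity field $M$ of Section 3.1.
So $\HH$ converges absolutely, and substituting (\ref{zero}) and (\ref{ends})
into (\ref{lemma}) gives
\[
\HH=\Re\sum_{k\ge1}t_kv_k-\frac1{3\pi}\int_0^{2\pi}h^3dy .
\]
By (\ref{F}) the right-hand side is $F_0-t_0^3/6$. This proves the Theorem.
\hfill$\square$

Two facts that are inputs in \cite{Z} now come out of the same construction.

\paragraph{The moments are coordinates.}
Since $M=B$, a curve (\ref{curve}) is recovered from its moments by
\begin{equation}\label{inverse}
h(y)=\tfrac12\,B(\tfrac12,iy).
\end{equation}
Conversely, fix $t_0>0$ and $\eta\in(0,1]$ with $\eta^2<8t_0$. Take any
numbers $p_k=\overline{p_{-k}}$ with $p_0=0$ and
\[
\sum_{k\ge1}|p_k|\,e^{5\eta k/2}\le\frac{\eta^2}{32},
\]
and define $h$ by (\ref{B}) and (\ref{inverse}). Let $\|\cdot\|'$ be our norm
with the additional weight $e^{2\eta|k|}$. It also obeys (\ref{bounds}), so
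$\|B\|'\le2\|p\|'\le\eta^2/8$. This gives the bound in (\ref{curve}). The
involution $f_k(s)\mapsto\overline{f_{-k}(1-s)}$ fixes $p$ and commutes with
products and with $G$. It therefore fixes $B$, and $h$ is real. The mean of
$h$ is zero because $B$ has no constant term, and the curve lies in $X>0$ by
the choice of $\eta$.

The series $B$ solves the Hopf equation for $|\Re\zeta|<\eta$. Along each line
(\ref{lines}) with fixed real $y$, the function $u(s)=B-2h(y)$ therefore obeys
$du/ds=-u\,\p_\zeta B$. It vanishes at $s=\frac12$, hence for all $s$. So $B$
is the velocity field of the curve $h$, and by (\ref{ends}) this curve has the
prescribed moments. In particular, for every $N$, formula (\ref{main}) holds
for all small $t_1,\ldots,t_N$ with the higher moments equal to zero. It thus
identifies every Taylor coefficient of $F_0$.

\paragraph{The complementary moments.}
Differentiating (\ref{trees}) with respect to $p_k$, $k\geq 1$, marks a leg
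that carries the flow $k$. As in (\ref{marked}),
\[
\frac{\p\HH}{\p p_k}=\frac{p_{-k}}{k}+\frac12\langle e^{k\zeta}M^2\rangle
=\frac{M_{-k}(1)}{k}.
\]
By (\ref{ends}) this says that $\p F_0/\p t_k=v_k$.

\section{Conclusion}

The interface and the coverings are linked by the free motion (\ref{lines}).
The Fourier index of its velocity field is the degree of a tube in the
covering, and the quadratic term of the Hopf equation is a simple branch
point. The time $s$ orders the branch points by absolute value. The interface
and its mirror image supply the weights of the zeros and of the poles. Finally,
the two terms of $F_0-t_0^3/6$ in (\ref{F}) count each covering $n/2$ and
$-l/2$ times. The Riemann--Hurwitz relation $n-l=2$ is the reason why the
energy counts it exactly once.

\end{document}
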